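\documentclass[aps,pra]{revtex4-2}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Persistence of Ablowitz--Ladik solitons in the Discrete Gross--Pitaevskii equation over many periods of the trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how long the bright soliton of the Ablowitz--Ladik (AL) lattice persists in the focusing Discrete Gross--Pitaevskii equation with a weak harmonic trap of strength $\Omega$. The known estimate for the distance between the two lattices grows exponentially, and is informative only for times of order $\log(1/\Omega)$. We replace the exponential by a sharp term $\Omega^2t^3$. To go beyond the resulting time $\Omega^{-2/3}$, we let the parameters of the soliton evolve. For solitons of small amplitude $b$ and $\Omega=b^\alpha$, $\alpha>2$, we construct open sets of initial data whose solutions stay close to an AL soliton for longer than any prescribed power of $1/\Omega$. The orbit is curved and obeys the pendulum equations, and the carrier wavenumber need not be small. For $2<\alpha\le3$, exact AL data with matched coupling also persist through an unbounded number of oscillations. The main tool is a quadratic form for the radiation which the linearized dynamics conserves to all orders.
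\end{abstract}
\maketitle

\section{Introduction}
Attractive Bose--Einstein condensates in deep optical lattices, and light in arrays of waveguides, are described by a lattice version of the Gross--Pitaevskii equation (GPE) \cite{Kev,TS}. In a harmonic trap of strength $\Omega>0$, the model is the focusing discrete GPE (DGPE)
\begin{equation}\label{GPE}
i\dot\phi_n+(\Delta_d\phi)_n-\Omega^2n^2\phi_n+|\phi_n|^2\phi_n=0,\qquad n\in\mathbb Z,
\end{equation}
where $(\Delta_d\phi)_n=\phi_{n+1}-2\phi_n+\phi_{n-1}$. A general spacing $h$ and coupling $g<0$ reduce to \eqref{GPE} on replacing $(\phi,t,\Omega)$ by $(h\sqrt{|g|}\phi,t/h^2,h^2\Omega)$. Its integrable counterpart is the Ablowitz--Ladik (AL) lattice \cite{AL}
\begin{equation}\label{AL}
i\dot\psi_n+(\Delta_d\psi)_n+\mu|\psi_n|^2(\psi_{n+1}+\psi_{n-1})=0,\qquad\mu>0,
\end{equation}
which has the bright solitons
\begin{equation}\label{ALBS}
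\psi_n(t)=\frac{\sinh\beta}{\sqrt\mu}\sech\big(\beta(n-vt)\big)e^{i(an-\omega t)},\qquad
v=\frac{2\sin a\sinh\beta}{\beta},\quad\omega=2-2\cos a\cosh\beta .
\end{equation}

Proximity estimates between integrable and non-integrable Schr\"odinger models were developed in \cite{HKC,HKM}. Fotopoulos, Karachalios and Koukouloyannis extended them to the DGPE. Their main result \cite[Theorem III.1]{FKK} is
\begin{equation}\label{old}
\|\phi(t)-\psi(t)\|_{l^2}\le\|\phi(0)-\psi(0)\|_{l^2}+\mathcal A_1t+\mathcal A_2e^{\Gamma t},
\end{equation}
where $\mathcal A_1$ is cubic in the data, $\mathcal A_2$ is proportional to $\Omega^2$, and $\Gamma\ge4$. This improves on the triangle inequality only for $t\lesssim\log(1/\Omega)$, whereas one oscillation in the trap takes a time of order $1/\Omega$. The simulations in \cite{FKK} show a soliton that leaves the straight AL orbit and survives on a curved one. A proof of this robustness, and the equations of the curved orbit, were left open there.

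The present work improves \eqref{old} in two steps. For general data, Theorem \ref{TG} replaces the exponential by a term $\Omega^2t^3$, which is sharp. The soliton \eqref{ALBS} then ceases to approximate the DGPE solution at times of order $\Omega^{-2/3}$. Hence, in the second step, we let its parameters evolve. For $b>0$ and $|a|<\pi/2$, set
\begin{equation}\label{Psi}
\Psi_n(X,a,\theta)=\sqrt{2\cos a}\,\sinh\beta\,\sech\big(\beta(n-X)\big)e^{i\theta+ia(n-X)},\qquad\beta=\frac b{\cos a}.
\end{equation}
This is the AL profile with the \emph{matched coupling} $\mu=1/(2\cos a)$, and $\|\Psi\|_{l^2}\approx2b^{1/2}$ for small $b$. Our main result, Theorem \ref{TM}, concerns $\Omega\le b^{2+\gamma}$, $\gamma>0$. It shows that data within a relative distance $\delta$ of a slightly corrected version of \eqref{Psi} stay close to the family \eqref{Psi} for times of order $b^{-7/4}\delta^{-1}$. Here \emph{$\delta$ may be any large power of $b$}. Up to small errors, the orbit obeys
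\begin{equation}\label{pend}
\dot X=2\sin a,\qquad\dot a=-2\Omega^2X,\qquad E:=2-2\cos a+\Omega^2X^2=\text{const}.
\end{equation}
The only restriction on the orbit is $E<2$, which keeps $\cos a$ positive. Corollary \ref{CA} and Theorem \ref{TE} treat the uncorrected data \eqref{Psi}.

Equations such as \eqref{pend} are known from formal collective-coordinate calculations \cite{SB,TS,MST}. The closest rigorous lattice result that we know is due to Bernier and Faou \cite{BF}. In our units, they treat $\Omega=0$ and $a=O(b)$ up to times $b^{-4+\eta}$, $\eta>0$. In the continuum, solitons in slowly varying potentials are controlled for times comparable to one period \cite{FGJS,JFGS}, for a logarithmic multiple of such times \cite{HZ}, and for many periods near the bottom of a well \cite{JFGS}. All polynomial times are reached in \cite{BM} for small decaying potentials in three dimensions, by means of dispersive estimates.

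These arguments do not carry over to \eqref{GPE}. The lattice has no Galilean symmetry and no conserved momentum, the dispersion coefficient $\cos a$ changes by order one along the orbit, and the trap returns all radiation to the soliton. An energy estimate therefore loses a constant factor in every period. We avoid this loss by constructing a quadratic form, equivalent to the squared $l^2$-norm of the radiation, which the linearized flow conserves to all orders. The construction adapts the superadiabatic method of Nenciu and Sj\"ostrand \cite{Nen,Sj}; see \cite{DG,BGH} for adiabatic theory of positive quadratic Hamiltonians. The point to be settled here is that the lattice transport is not slow at high wavenumbers. We also use the symplectic decomposition of \cite{W,FGJS} and a local smoothing argument of Kato's type \cite{Kato}.

The presentation is organized as follows. Section \ref{S2} deals with general data. Section \ref{S3} constructs the corrected solitons and derives the modulation equations, and Section \ref{S4} contains the estimates for the radiation. The persistence theorems are proved in Section \ref{S5}, and Section \ref{S6} discusses what remains open.

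\section{Functional set up and the distance between the solutions: general initial data}\label{S2}
We first bound the AL solutions in a weighted space, and then apply the bound to the distance. Let $\|\psi\|_{l^{2,2}}=\|(1+n^2)\psi\|_{l^2}$. The operator $H_0=-\Delta_d+\Omega^2n^2$ is self-adjoint with domain $l^{2,2}$. Duhamel's formula and the conservation of $\|\phi\|_{l^2}$ give a global continuous flow for \eqref{GPE} on $l^2$. Gronwall's inequality for truncated moments shows that this flow preserves rapid decay. In the next two statements, $C$ depends only on an upper bound for $\mu\|\psi(0)\|_{l^2}^2$.

\begin{prop}\label{PW}
Let $\psi$ solve \eqref{AL} with $\psi(0)\in l^{2,2}$. Then, for all $t\ge0$,
\[
\|\psi(t)\|_{l^2}\le C\|\psi(0)\|_{l^2},\qquad
\|\psi(t)\|_{l^{2,2}}\le C\big(\|\psi(0)\|_{l^{2,2}}+t^2\|\psi(0)\|_{l^2}\big).
\]
\end{prop}
\begin{proof}
The density $\ell_n=\mu^{-1}\ln(1+\mu|\psi_n|^2)$ satisfies $\dot\ell_n=j_{n-1}-j_n$, with $j_n=2\im(\bar\psi_n\psi_{n+1})$. Thus $\sum\ell_n\le\|\psi(0)\|_{l^2}^2$ for all times. It follows that $\ell_n\le|\psi_n|^2\le C\ell_n$, which gives the first bound and $|j_n|\le C(\ell_n+\ell_{n+1})$. Put $p_n=\min\{(1+n^2)^{1/2},R\}$ with $R\ge1$, and $I=\sum p_n^4\ell_n$. Summation by parts and H\"older's inequality give
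\[
\dot I\le C\sum p_n^3\ell_n\le CI^{3/4}\|\psi(0)\|_{l^2}^{1/2}.
\]
We integrate and let $R\to\infty$.
\end{proof}

\begin{theorem}\label{TG}
Let $\phi(0)\in l^2$ and $\psi(0)\in l^{2,2}$. Then, for all $t\ge0$,
\begin{align}
\|\phi(t)-\psi(t)\|_{l^2}\le{}&\|\phi(0)-\psi(0)\|_{l^2}+C\big(\|\phi(0)\|_{l^2}^2+\mu\|\psi(0)\|_{l^2}^2\big)\int_0^t\|\psi(s)\|_{l^\infty}ds\nonumber\\
&+C\Omega^2\big(t\|\psi(0)\|_{l^{2,2}}+t^3\|\psi(0)\|_{l^2}\big).\label{new}
\end{align}
\end{theorem}
\begin{proof}
Let $\Theta(t)$ be a smooth real function with $\Theta(0)=0$. Put $\tilde\psi=e^{-i\Theta}\psi$ and $z=\phi-\tilde\psi$. Then
\[
i\dot z=(H_0-|\phi|^2)z+(\Omega^2n^2-\dot\Theta)\tilde\psi-|\phi|^2\tilde\psi+\mu|\psi|^2(\tilde\psi_{n+1}+\tilde\psi_{n-1}).
\]
The propagator of $H_0-|\phi|^2$ is unitary, so
\begin{equation}\label{duh}
\|z(t)\|_{l^2}\le\|z(0)\|_{l^2}+\int_0^t\Big[\big(\|\phi\|_{l^2}^2+2\mu\|\psi\|_{l^2}^2\big)\|\psi\|_{l^\infty}+\|(\Omega^2n^2-\dot\Theta)\psi\|_{l^2}\Big]ds.
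\end{equation}
Take $\Theta=0$ and apply Proposition \ref{PW}.
\end{proof}

Since $\|\psi\|_{l^\infty}\le\|\psi\|_{l^2}$, the integral term in \eqref{new} is at most a constant multiple of $\mathcal A_1t$. The cubic term in $t$ cannot be reduced.

\begin{corollary}\label{CS}
Fix $\mu,T>0$, a wavenumber $a$ with $\sin a\neq0$, and $3/2<\alpha<9/4$. Let $\psi$ be the soliton \eqref{ALBS}, $\phi(0)=\psi(0)$ and $\Omega=\beta^\alpha$. As $\beta\to0$, uniformly for $0\le t\le T\Omega^{-2/3}$,
\[
\|\phi(t)-\psi(t)\|_{l^2}=\big(2|\sin(\Omega^2v^2t^3/6)|+o(1)\big)\|\psi(0)\|_{l^2},
\]
while all terms on the right of \eqref{new}, except the last, are $o(\|\psi(0)\|_{l^2})$.
\end{corollary}
\begin{proof}
We have $\|\psi\|_{l^\infty}\lesssim\beta$, $\|\psi(t)\|_{l^2}^2=(2/\mu+o(1))\beta$, and $\|(n^2-v^2t^2)\psi\|_{l^2}\lesssim(\beta^{-2}+t\beta^{-1})\beta^{1/2}$. With $\Theta=\Omega^2v^2t^3/3$, the estimate \eqref{duh} gives
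\[
\|z(t)\|_{l^2}/\|\psi(0)\|_{l^2}\lesssim\beta^{3/2}t+\Omega^2t\beta^{-2}+\Omega^2t^2\beta^{-1}=o(1).
\]
The first two quantities on the right also bound the remaining terms of \eqref{new}.
\end{proof}

\section{Corrected solitons and modulation equations}\label{S3}
This section has two parts. In the first, we correct the profile \eqref{Psi} to arbitrary order. In the second, we split a nearby solution into a soliton and radiation.

\subsection{The moving frame and the corrected solitons}
From now on,
\[
\epsilon=\Omega/b^2,\qquad\nu=b+\epsilon,\qquad\tau=b^2t,\qquad u=\phi/b,
\]
the number $\nu$ is small, and a prime denotes $d/d\tau$. The DGPE becomes $u'=\mathcal X(u):=-i(b^{-2}H_0u-|u|^2u)$. We use the real inner product $\langle u,w\rangle=b\re\sum u_n\bar w_n$ and its norm. Thus $\|\phi\|_{l^2}=b^{1/2}\|u\|$ and $\|w\|_\infty\le b^{-1/2}\|w\|$.

The parameters of the soliton are $\sigma=(m,X,a,\theta)$, where $m$ measures its power. Put
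\[
x=\Omega X,\quad\xi=(m,x,a),\quad y=b(n-X),\quad e_\sigma=e^{i\theta+ia(n-X)},\quad\lambda=m^2/\cos a .
\]
Fix $E_*\in(0,2)$. We call $\sigma_0=(1,X_0,a_0,\theta_0)$ \emph{admissible} if $|a_0|<\pi/2$ and its pendulum energy satisfies $E_0\le E_*$. All estimates are uniform for $\xi$ in a neighbourhood of the compact set
\[
\mathcal K=\{|m-1|\le\tfrac12,\ |a|\le\tfrac\pi2,\ E\le1+\tfrac12E_*\},
\]
on which $\cos a$ is bounded below. Implicit constants may depend on $E_*$ and on the order $M$ introduced below, but not on $b$ or $\epsilon$. Let $\mathcal S$ be the class of functions $f(y;\xi)$, possibly depending on $(b,\epsilon)$, for which every $y^p\partial_y^q\partial_\xi^\alpha f$ is uniformly bounded. We identify such a function with its samples at $y=b(n-X)$.

Let $(Sw)_n=w_{n+1}$. On functions of $y$, $S$ is the translation by $b$. Define
\[
\Delta_b=b^{-2}\Delta_d,\qquad D_0=\frac{S-S^{-1}}{2b},\qquad\Lambda=-\cos a\,\Delta_b+\epsilon^2y^2+\lambda .
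\]
Since $\Omega n=x+\epsilon by$, we have
\begin{equation}\label{H0}
H_0(e_\sigma W)=e_\sigma\big[E+b^2(\Lambda-\lambda)-2ib\sin a\,D_0+2\epsilon bxy\big]W .
\end{equation}
On the parameter space we use the vector fields
\[
\partial_1=\partial_\theta,\quad\partial_2=b\partial_a,\quad\partial_3=\frac{\partial_X+a\partial_\theta}{b},\quad\partial_4=\partial_m,\qquad
\mathcal V_0=\Big(\lambda-\frac E{b^2}\Big)\partial_1-\frac{2\epsilon x}{b}\partial_2+\frac{2\sin a}{b}\partial_3 .
\]
The velocity of any curve can be written as $\sigma'=\mathcal V_0+\sum_{j=1}^4c_j\partial_j$. In particular,
\begin{equation}\label{ode}
\dot X=2\sin a+bc_3,\qquad\dot a=-2\Omega^2X+b^3c_2 .
\end{equation}
For $u=e_\sigma W$, the identity \eqref{H0} gives
\begin{equation}\label{frame}
e_\sigma^{-1}\big(u'-\mathcal X(u)\big)=W'+\frac{2\sin a}{b}D_0W+i(\Lambda+c_1+c_2y)W-i|W|^2W .
\end{equation}
If $W=U(y;\xi)$, then $\partial_j(e_\sigma U)=e_\sigma T_j$, where
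\[
T_1=iU,\qquad T_2=iyU+bU_a,\qquad T_3=-U_y+\epsilon bU_x,\qquad T_4=U_m,
\]
and the right-hand side of \eqref{frame} becomes
\[
\mathcal F(U,c)=\mathcal DU+i(\Lambda U-|U|^2U)+\sum c_jT_j,\qquad
\mathcal D=\frac{2\sin a}{b}(D_0-\partial_y)+2\epsilon(\sin a\,\partial_x-x\partial_a).
\]
By Taylor's formula, $\mathcal D\mathcal S\subset\nu\mathcal S$. In the limit $b=\epsilon=0$, the equation $\mathcal F(U,0)=0$ is solved by
\[
Q=m\sqrt{2/\cos a}\,\sech(my/\cos a),\qquad\int Q^2dy=4m .
\]
Note that $\Psi=b\,(\beta^{-1}\sinh\beta)\,e_\sigma Q|_{m=1}$. The limits of the $T_j$ are $T^0=(iQ,iyQ,-Q_y,Q_m)$. We also put
\[
L_+=-\cos a\,\partial_y^2+\lambda-3Q^2,\qquad L_-=-\cos a\,\partial_y^2+\lambda-Q^2,\qquad L_0f=L_+\re f+iL_-\im f .
\]
We use two classical facts \cite{W,FGJS}. First, the kernels of $L_+$ and $L_-$ are spanned by $Q_y$ and $Q$, respectively, and each operator is invertible on the Schwartz functions orthogonal to its kernel. Second, with the real $L^2(\mathbb R)$ product,
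\begin{equation}\label{wein}
(L_0f,f)\gtrsim\|f\|_{H^1}^2\qquad\text{if }(f,iT_j^0)=0\text{ for }j=1,\dots,4 .
\end{equation}
A dilation removes the dependence of $L_\pm$ on $\xi$, up to a scalar factor. Hence these facts hold uniformly, and the inverses depend smoothly on $\xi$.

\begin{prop}\label{PC}
For every $M\ge1$ there are polynomials in $(b,\epsilon)$,
\[
U=Q+\sum_{1\le j+k\le M}b^j\epsilon^kU_{jk}(y;\xi),\qquad\hat c=\sum_{1\le j+k\le M}b^j\epsilon^k\hat c_{jk}(\xi),
\]
with $U_{jk}\in\mathcal S$ and smooth $\hat c_{jk}$, such that $\hat{\mathcal F}:=\mathcal F(U,\hat c)\in\nu^{M+1}\mathcal S$. Moreover, $\hat c_1=\hat c_3=0$, the vector $\hat c$ is divisible by $\epsilon$, and $U_{01}=0$ at $x=0$.
\end{prop}
\begin{proof}
Expand $\Delta_b$ and $D_0$ by Taylor's formula, and take $\hat c_1=\hat c_3=0$. The coefficient of $b^j\epsilon^k$ in $\mathcal F$ vanishes if
\[
-L_-\im U_{jk}+\hat c_{4,jk}Q_m=\re F_{jk},\qquad L_+\re U_{jk}+\hat c_{2,jk}\,yQ=\im F_{jk},
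\]
where $F_{jk}\in\mathcal S$ is determined by the coefficients of lower total degree. Since $(Q_m,Q)=2$ and $(yQ,Q_y)=-2m$, the two solvability conditions determine $\hat c_{4,jk}$ and $\hat c_{2,jk}$. We choose the solutions orthogonal to the kernels. The Taylor remainders belong to $\nu^{M+1}\mathcal S$.

For $\epsilon=0$ and $c=0$, the map $\mathcal F$ sends functions with even real part and odd imaginary part to functions with the opposite parities. By induction, $\re F_{j0}$ is odd, $\im F_{j0}$ is even, $\hat c_{j0}=0$, and $U_{j0}$ has the parities of $Q$. Finally, $F_{01}=2xQ_a$ vanishes at $x=0$.
\end{proof}

We write $\Phi(\sigma)=e_\sigma U$ and $\mathcal V=\mathcal V_0+\sum\hat c_j\partial_j$, and call $b\Phi$ the \emph{corrected soliton of order $M$}. By construction,
\begin{equation}\label{res}
\mathcal R:=\mathcal V\Phi-\mathcal X(\Phi)=e_\sigma\hat{\mathcal F},\qquad\|\Phi(\sigma)-b^{-1}\Psi(X,a,\theta)\|\lesssim\nu+|m-1| .
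\end{equation}

\subsection{Decomposition of the solution}
We look for $u$ in the form
\begin{equation}\label{dec}
u=e_\sigma(U+w),\qquad\langle w,iT_j\rangle=0,\quad j=1,\dots,4,
\end{equation}
and define $d=c-\hat c$, so that $\sigma'=\mathcal V+\sum d_j\partial_j$. Put
\[
Lw=\Lambda w-2|U|^2w-U^2\bar w,\qquad N(w)=2U|w|^2+\bar Uw^2+|w|^2w .
\]
By \eqref{frame}, the radiation $w$ satisfies
\begin{equation}\label{weq}
w'=-i(L+c_1+c_2y)w-\frac{2\sin a}{b}D_0w+q,\qquad q=iN(w)-\sum d_jT_j-\hat{\mathcal F}.
\end{equation}

\begin{prop}\label{PD}
Let $u$ be a rapidly decreasing solution and $\sigma_0$ admissible. Suppose that $\nu$ and $\eta=\|u(0)-\Phi(\sigma_0)\|$ are small. Then \eqref{dec} holds with a $C^1$ curve $\sigma(\tau)$, as long as $\xi\in\mathcal K$ and $\|w\|$ stays below a fixed small constant. Initially,
\begin{equation}\label{init}
\|w(0)\|\lesssim\eta,\qquad\Omega|X(0)-X_0|+|a(0)-a_0|\lesssim b\eta .
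\end{equation}
As long as, in addition, $\|w\|_\infty\le1$, we have
\begin{equation}\label{mod}
|d|\lesssim\|w\|^2+\nu^{M+1},\qquad|m-1|\lesssim\nu+\eta+\|w\|^2,\qquad|E-E_0|\lesssim b+b\int_0^\tau\big(|d|+\nu^{M+1}\big).
\end{equation}
\end{prop}
\begin{proof}
Near a point $\sigma_0$, use the coordinates $r\in\mathbb R^4$ given by
\[
\theta=\theta_0+r_1+a_0r_3/b,\qquad a=a_0+br_2,\qquad X=X_0+r_3/b,\qquad m=m_0+r_4 .
\]
Then $y=b(n-X_0)-r_3$ and $e_\sigma=e_{\sigma_0}e^{i(r_1+r_2y)}$. Hence $\Phi$ and $\partial_j\Phi$ have uniformly bounded derivatives in $r$. At $r=0$ and $u=\Phi(\sigma_0)$, the Jacobian of the functions $\langle u-\Phi,i\partial_j\Phi\rangle$ is $-(T_k^0,iT_j^0)+O(\nu)$. The only nonzero entries of the leading matrix are $\pm2$ for $\{j,k\}=\{1,4\}$ and $\pm2m$ for $\{j,k\}=\{2,3\}$, so it is invertible. The implicit function theorem gives \eqref{dec} at $\tau=0$ with $|r|\lesssim\eta$, and so \eqref{init}. It also continues the decomposition in $\tau$.

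Let $\hat w=e_\sigma w$, and let $B$ be the derivative of $\mathcal X$ at $\Phi$. From \eqref{res},
\[
\hat w'=B\hat w+ie_\sigma N(w)-\mathcal R-\sum d_k\partial_k\Phi,\qquad
\mathcal V\partial_j\Phi=B\partial_j\Phi+\partial_j\mathcal R+[\mathcal V,\partial_j]\Phi .
\]
Now differentiate $\langle\hat w,i\partial_j\Phi\rangle=0$. The two terms containing $B$ cancel, because $iB$ is symmetric. The term $[\mathcal V,\partial_j]\Phi$ is a combination of the $\partial_k\Phi$, and drops out by \eqref{dec}. Therefore
\begin{equation}\label{deq}
\sum_kd_k\big(\langle T_k,iT_j\rangle-\langle\hat w,i\partial_k\partial_j\Phi\rangle\big)=\langle iN(w)-\hat{\mathcal F},iT_j\rangle+\langle\hat w,i\partial_j\mathcal R\rangle .
\end{equation}
Each $\partial_j$ maps $e_\sigma\mathcal S$ into itself, so \eqref{deq} gives the bound for $d$. The bound for $m$ follows from the conservation of $\|u\|^2=\|U\|^2+\|w\|^2$, since $\|U\|^2=4m+O(\nu)$.

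Finally, consider the energy per unit power,
\[
\mathcal J(u)=\big(\langle H_0u,u\rangle-\tfrac12b^2\||u|^2\|^2\big)/\|u\|^2 .
\]
By \eqref{H0}, $\mathcal J(\Phi)=E+O(b)$, and the gradient of $\mathcal J$ at $\Phi$ has norm $O(b)$. This gradient is orthogonal to $\mathcal X(\Phi)$. Since $\Phi'=\mathcal X(\Phi)+\mathcal R+\sum d_j\partial_j\Phi$, we get $|\mathcal J(\Phi)'|\lesssim b(|d|+\nu^{M+1})$. This proves the last bound.
\end{proof}

\section{Estimates for the radiation}\label{S4}
We first set up a calculus for the operators in \eqref{weq}. We then construct the almost conserved form, and close with a local smoothing estimate. All operators are real-linear and act on rapidly decreasing sequences.

\subsection{Difference operators in the moving frame}
For $l\in\mathbb Z$, let $\mathcal H^l$ be the space with norm $\|w\|_l=\|\Lambda^{l/2}w\|$. We call
\[
D=(S-1)/b,\qquad D^*=(S^{-1}-1)/b,\qquad Y=\epsilon y
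\]
\emph{letters}. Thus $\Lambda=\cos a\,D^*D+Y^2+\lambda$ and $D_0=(D-D^*)/2$. Note that $\|w\|_\infty^2\le2\|w\|\|Dw\|\lesssim\|w\|_1^2$. We call the following operators \emph{coefficients}: the shifts $S^{\pm1}$; complex scalar functions of $\xi$ with uniformly bounded derivatives of every order; and the maps
\[
w\mapsto fw,\qquad w\mapsto f\bar w,\qquad w\mapsto\langle w,f\rangle\tilde f,\qquad f,\tilde f\in\mathcal S .
\]
Let $\Op^k$ consist of finite sums of products of coefficients and at most $k$ letters.

For a large constant $C_*$, define the symmetric operator $\tilde L$ and the generator $A$ by
\[
\tilde L=L+C_*\sum_j\langle\cdot,iT_j\rangle\,iT_j=\Lambda+V,\qquad V\in\Op^0,\qquad A=-i\tilde L .
\]
By \eqref{dec}, $\tilde Lw=Lw$ along the solution. For operators $F$ depending on $(m,X,a)$, introduce the derivations
\begin{gather*}
\dd_0F=\mathcal V_0F+\frac{2\sin a}{b}[D_0,F],\qquad\dd=\dd_0+\sum_{j=1}^4\hat c_j\dd_j,\\
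\dd_1F=[i,F],\qquad\dd_2F=\partial_2F+[iy,F],\qquad\dd_3F=\partial_3F,\qquad\dd_4F=\partial_4F .
\end{gather*}
All of them annihilate $i$. Since $D_0$, $i$ and $iy$ are skew, \eqref{weq} gives
\begin{equation}\label{quad}
\langle Fw,w\rangle'=\Big\langle\Big(\dd F+A^*F+FA+\sum_{j=1}^4d_j\dd_jF\Big)w,w\Big\rangle+\langle Fq,w\rangle+\langle Fw,q\rangle .
\end{equation}

\begin{prop}\label{PO}
For suitable $C_*$ and small $\nu$, the following hold.
\begin{enumerate}
\item[(a)] Elements of $\Op^k$ are uniformly bounded from $\mathcal H^{l+k}$ to $\mathcal H^l$, for each $l\in\mathbb Z$.
\item[(b)] For $j=1,\dots,4$, we have $\dd_j\Op^k\subset\Op^k$ and $\dd_j\tilde L\in\Op^1$. For $p\ge1$,
\begin{equation}\label{dL}
\dd^p\tilde L\in\nu^p\Op^{2p}\cap b^{-1}\nu^p\Op^{2p-1}.
\end{equation}
\item[(c)] $\langle\tilde Lw,w\rangle\asymp\|w\|_1^2$.
\item[(d)] For $s\in\mathbb R$ and $l\in\mathbb Z$, the resolvent $R=(A-s)^{-1}=(\tilde L-is)^{-1}i$ satisfies
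\begin{equation}\label{rb}
\|Rf\|_{l+2}+(1+|s|)^{1/2}\|Rf\|_{l+1}+(1+|s|)\|Rf\|_l\lesssim\|f\|_l .
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $[w]_k$ be the sum of $\|Zw\|$ over all products $Z$ of at most $k$ letters. The commutator of a letter with a letter or with a coefficient lies in $\Op^0$. Moving letters to the right gives $[Fw]_l\lesssim[w]_{l+k}$ for $F\in\Op^k$ and $l\ge0$. Clearly $[w]_1\asymp\|w\|_1$, and hence $\|w\|_k\lesssim[w]_k$. For a product $Z=Z_1Z_2$ of $k\ge1$ letters, with $Z_1$ a single letter,
\[
\|Zw\|_1^2=\langle Z_2\Lambda w,Z_1^*Zw\rangle+\langle[\Lambda,Z]w,Zw\rangle\lesssim\big([\Lambda w]_{k-1}+[w]_k\big)[w]_{k+1}.
\]
Thus $[w]_{k+1}\lesssim[\Lambda w]_{k-1}+[w]_k$, and induction gives $[w]_k\asymp\|w\|_k$. This proves (a) for $l\ge0$. Letters and coefficients are closed under adjoints, so duality covers each factor for $l<0$.

(b) For $j\ge1$, the derivation $\dd_j$ maps letters and coefficients into $\Op^0$. For example, $\dd_2D=-iS$ and $\dd_3Y=-\epsilon$. Since $bD\in\Op^0$, this gives both claims on $\dd_j$. Next, $\dd_0$ annihilates $S$, $D$, $D^*$ and complex conjugation, and $\mathcal V_0\xi=(0,2\epsilon\sin a,-2\epsilon x)$. On the remaining factors, a direct calculation with Taylor's formula gives
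\begin{gather*}
\dd_0Y=\epsilon\sin a\,(D+D^*),\qquad\dd_0f\in b\sin a\,(f_y\Delta_b+f_{yy}D_0)+\nu\Op^0,\\
\dd_0\big(\langle\cdot,f\rangle\tilde f\big)=\langle\cdot,\mathcal Df\rangle\tilde f+\langle\cdot,f\rangle\mathcal D\tilde f .
\end{gather*}
Since $\hat c=O(\epsilon)$, we obtain $\dd\Op^k\subset\nu\Op^{k+2}$ and $\dd\tilde L\in\nu\Op^2$. Every term of $\dd\tilde L$ with two letters contains $D$ or $D^*$, and these belong to $b^{-1}\Op^0$. This proves \eqref{dL} for $p=1$, and hence for all $p$.

(c) The matrix $(T_k^0,iT_j^0)$ is invertible. So every $f\in H^1$ is the sum of a function satisfying the constraints in \eqref{wein} and a combination of the $T_k^0$, of size at most a constant times $\sum|(f,iT^0_j)|$. For large $C_*$, it follows that
\[
(L_0f,f)+C_*\sum(f,iT_j^0)^2\gtrsim\|f\|_{H^1}^2 .
\]
Apply this to the piecewise linear interpolant $f$ of $w$ at the nodes $b(n-X)$. We have $\|f_y\|_{L^2}=\|Dw\|$. The other integrals differ from the corresponding terms of $\langle\tilde Lw,w\rangle-\|Yw\|^2$ by $O(\nu\|w\|_1^2)$. This gives the lower bound, and (a) gives the upper bound.

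(d) By (c) and the Lax--Milgram theorem, $(\tilde L-is)^{-1}$ is uniformly bounded from $\mathcal H^{-1}$ to $\mathcal H^1$. The identity $Rf=(\Lambda-is)^{-1}(if-VRf)$ and (a) then give \eqref{rb} for $l\ge-1$, by induction. Duality gives the remaining cases.
\end{proof}

\subsection{A quadratic form conserved to all orders}
By \eqref{dL}, each application of $\dd$ gains a factor $\nu$ but costs two letters. The resolvents in the next proof repay this cost.

\begin{prop}\label{PN}
For small $\nu$, there is a quadratic form $\mathcal N(w)\asymp\|w\|^2$, depending on $(m,X,a)$, such that along \eqref{dec}--\eqref{weq}
\begin{equation}\label{Nd}
|\mathcal N'|\lesssim\big(b^{-1}\nu^{M+1}+|d|\big)\|w\|^2+\|w\|\|q\| .
\end{equation}
\end{prop}
\begin{proof}
Define
\[
R_0=R,\qquad R_j=R\,\dd R_{j-1},\qquad P_j=\frac1\pi\int_{\mathbb R}R_j\,ds,\qquad P=\sum_{j=0}^MP_j,\qquad\mathcal N(w)=\langle-iPw,w\rangle,
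\]
where $P_0$ is the strong limit of the integrals over $[-T,T]$.

\emph{Step 1: the leading term.} Put $R^0=(\Lambda-is)^{-1}i$. Then $\pi^{-1}\int R^0ds=i$ and $\|R-R^0\|\lesssim(1+|s|)^{-2}$, in every $\mathcal H^l$. Hence $P_0$ exists, is bounded, and commutes with $A$. Since $iw=(\tilde L-is)Rw$,
\[
\langle-iRw,w\rangle=\langle Rw,iw\rangle=\langle\tilde LRw,Rw\rangle\asymp\|Rw\|_1^2 .
\]
The identities $R-R^0=-(\Lambda-is)^{-1}VR=-(\tilde L-is)^{-1}VR^0$ show that $\|Rw\|_1\asymp\|R^0w\|_1$. By the spectral theorem, $\int\|R^0w\|_1^2ds=\pi\|w\|^2$. Thus $\langle-iP_0w,w\rangle\asymp\|w\|^2$.

\emph{Step 2: the corrections.} We have $\dd R=-R(\dd A)R$. So, for $j\ge1$, the operator $R_j$ is a finite sum of products of the following form. There are $k\ge1$ factors $\dd^{p_1}A,\dots,\dd^{p_k}A$ with $\sum p_i=j$, and $j+k+1$ factors $R$. By \eqref{dL}, the first group contributes $\nu^j$ and $2j$ letters. In \eqref{rb}, we use $j$ resolvents to gain two orders each, and two more to gain decay in $s$. Therefore
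\[
\|R_j\|\lesssim\nu^j(1+|s|)^{-2},\qquad\|P_j\|\lesssim\nu^j .
\]
Together with Step 1, this gives $\mathcal N(w)\asymp\|w\|^2$.

The terms of $\dd R_M$ have $\sum p_i=M+1$ and at least $M+2$ resolvents. We apply the second inclusion in \eqref{dL} to one factor, which leaves $2M+1$ letters. Then $M$ resolvents gain two orders each, one gains one order and $(1+|s|)^{-1/2}$, and one gains $(1+|s|)^{-1}$.

Similarly, for $k=1,\dots,4$, the operator $\dd_kR=-R(\dd_kA)R$ has norm $O((1+|s|)^{-3/2})$ and obeys \eqref{rb}. Also, $\dd_k$ preserves the classes in \eqref{dL}. Consequently,
\begin{equation}\label{Pb}
\|\dd P_M\|\lesssim b^{-1}\nu^{M+1},\qquad\|P\|+\sum_{k=1}^4\|\dd_kP\|\lesssim1 .
\end{equation}

\emph{Step 3: the identity $[A,P_j]=\dd P_{j-1}$ for $j\ge1$.} By Leibniz's rule,
\[
(R\,\dd)^j(RF)=\sum_{k=0}^jC_{j,k}\,\dd^kF,\qquad C_{j,0}=R_j,\qquad C_{j,k}=R\big(\dd C_{j-1,k}+C_{j-1,k-1}\big),
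\]
where $C_{j,k}=0$ unless $0\le k\le j$. We claim that $\partial_sC_{j-1,k-1}=kC_{j,k}$. For $j=1$, this is $\partial_sR=R^2$. For $j\ge2$, the recursion and the induction hypothesis give
\[
\partial_sC_{j-1,k-1}=RC_{j-1,k-1}+R\big(k\,\dd C_{j-1,k}+(k-1)C_{j-1,k-1}\big)=kC_{j,k}.
\]
Now take $F=A-s$. Then $RF=1$, so $(R\,\dd)^j(RF)=0$ for $j\ge1$. Since $(A-s)R_j=\dd R_{j-1}$, we obtain
\[
[A,R_j]=(A-s)R_j-R_j(A-s)=\dd R_{j-1}+\partial_s\sum_{k=1}^j\frac1kC_{j-1,k-1}\,\dd^kA .
\]
On rapidly decreasing sequences, each term is $O(|s|^{-2})$, and the sum under $\partial_s$ is $O(|s|^{-1})$. Integration in $s$ proves the identity.

\emph{Step 4.} Summing over $j$ gives $\dd P-[A,P]=\dd P_M$. For $F=-iP$, we have $A^*F=\tilde LP=iAP$. Therefore
\[
\dd F+A^*F+FA=-i\big(\dd P-[A,P]\big)=-i\,\dd P_M .
\]
Now \eqref{Nd} follows from \eqref{quad} and \eqref{Pb}.
\end{proof}

\subsection{Local smoothing along the orbit}
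The next estimate improves $\|w\|_\infty\le b^{-1/2}\|w\|$ near the soliton, on average in time. Let $\rho(y)=(1+y^2)^{-1/2}$.

\begin{prop}\label{PS}
Suppose that \eqref{dec} holds on $[0,\tau]$, with $\xi\in\mathcal K$ and $\|w\|+\nu^{M+1}\le\eta\le b^{1/2}$. Then
\[
\int_0^\tau\|\rho w\|_\infty\lesssim b^{-1/4}\eta\,(1+\tau).
\]
\end{prop}
\begin{proof}
By \eqref{weq} and \eqref{mod}, we have $w'=-i(\mathsf K+\mathsf W)w+q_1$ with $\|q_1\|\lesssim\eta$, where
\[
\mathsf K=b^{-2}(2\cos a-e^{ia}S-e^{-ia}S^{-1}),\qquad\mathsf W=\lambda+c_1+c_2y+\epsilon^2y^2 .
\]
Introduce the relative group velocity and a weight,
\[
\mathsf G=-i(e^{ia}S-e^{-ia}S^{-1})-2\sin a,\qquad\chi(y)=\arctan y\,\sech(by).
\]
The operator $\mathsf G$ is bounded, symmetric and commutes with $\mathsf K$. The functions $\chi$, $\chi_y$, $\chi_{yy}$ and $by\chi$ are uniformly bounded, and $\chi_y=\rho^2+O(b)$. Since $y'=-2b^{-1}\sin a-c_3$, Taylor's formula gives, in operator norm,
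\[
\chi'+i[\mathsf K,\chi]=b^{-1}\chi_y\mathsf G+O(1),\qquad\mathsf G'=O(1),\qquad\chi[\mathsf W,\mathsf G]=O(1),\qquad[\chi_y,\mathsf G]=O(b).
\]
Hence $\langle\chi\mathsf Gw,w\rangle'=b^{-1}\|\rho\mathsf Gw\|^2+O(\eta^2)$. We integrate and use $[\rho,\mathsf G]=O(b)$, to get
\[
\int_0^\tau\|\mathsf G\rho w\|^2\lesssim b\eta^2(1+\tau).
\]
The Fourier symbol of $\mathsf G$ is $\mathsf G(p)=2\sin(a+p)-2\sin a$. Its two zeros have slopes $\pm2\cos a$, so $\int_{-\pi}^\pi(b+\mathsf G(p)^2)^{-1}dp\lesssim b^{-1/2}$. By Fourier inversion and the Cauchy--Schwarz inequality,
\[
\|f\|_\infty^2\lesssim b^{-1/2}\big(\|f\|^2+b^{-1}\|\mathsf Gf\|^2\big).
\]
Take $f=\rho w$, integrate, and apply the Cauchy--Schwarz inequality in time.
\end{proof}

\section{The distance between the DGPE solution and the modulated AL soliton}\label{S5}
We now prove the main result. We treat data near a corrected soliton first, and exact AL data next.

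\subsection{Initial data near a corrected soliton}
\begin{theorem}\label{TM}
Fix $E_*\in(0,2)$, $\gamma>0$ and $K\ge1$. There are an order $M$ and constants $b_0,\kappa,C>0$ with the following property. Let
\[
0<b\le b_0,\qquad0<\Omega\le b^{2+\gamma},\qquad b^K\le\delta\le b^{3/4},
\]
let $\sigma_0$ be admissible, and let $\phi(0)\in l^2$ satisfy $\|\phi(0)-b\Phi(\sigma_0)\|_{l^2}\le\delta b^{1/2}$. Then there is a $C^1$ curve $\sigma(t)$ such that, for
\[
0\le t\le\kappa\,b^{-7/4}\delta^{-1},
\]
the solution of the DGPE satisfies
\begin{align}
\|\phi(t)-b\Phi(\sigma(t))\|_{l^2}&\le C\delta\,b^{1/2},\label{m1}\\
\|\phi(t)-\Psi(X(t),a(t),\theta(t))\|_{l^2}&\le C\big(b+\Omega b^{-2}+\delta\big)\,b^{1/2}.\label{m2}
\end{align}
The parameters start within $\Omega|X(0)-X_0|+|a(0)-a_0|\le Cb\delta$, and obey
\begin{equation}\label{m3}
|\dot X-2\sin a|\le Cb\delta^2,\qquad|\dot a+2\Omega^2X|\le C(b\Omega+b^3\delta^2),\qquad|E(t)-E_0|\le Cb .
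\end{equation}
\end{theorem}
\begin{proof}
Choose $M$ with $(M+1)\min\{\gamma,1\}>2K+1$. Then $b^{-1}\nu^{M+1}\le\delta^2$ for small $b$.

Assume first that $\phi(0)$ decreases rapidly. Propositions \ref{PD} and \ref{PN} give $\mathcal N(0)\le C_0\delta^2$ for a constant $C_0$. Let $[0,\tau_*]$ be the largest subinterval of $[0,\kappa b^{1/4}/\delta]$ on which \eqref{dec} holds, $\xi\in\mathcal K$ and $\mathcal N\le2C_0\delta^2$. On this interval, $\|w\|\lesssim\delta$ and $\|w\|_\infty\lesssim b^{1/4}$. Thus \eqref{mod} gives
\begin{equation}\label{boot}
|d|\lesssim\delta^2,\qquad|m-1|\lesssim\nu+\delta,\qquad|E-E_0|\lesssim b .
\end{equation}
In particular, $\xi$ stays in the interior of $\mathcal K$.

Since $|U|\lesssim\rho$ and $b^{-1}\delta^2\le b^{-1/4}\delta$, we have
\[
\|q\|\lesssim\delta\|\rho w\|_\infty+b^{-1}\delta^3+\delta^2\lesssim\delta\big(\|\rho w\|_\infty+b^{-1/4}\delta\big).
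\]
We insert this in \eqref{Nd} and apply Proposition \ref{PS}. This gives
\[
\mathcal N(\tau_*)\le C_0\delta^2+Cb^{-1/4}\delta^3(1+\tau_*)\le C_0\delta^2+C(b^{1/2}+\kappa)\delta^2<2C_0\delta^2,
\]
if $\kappa$ and $b_0$ are small. By continuity, $\tau_*=\kappa b^{1/4}/\delta$, which is the stated time. The bound $\|w\|\lesssim\delta$ is \eqref{m1}. The remaining claims follow from \eqref{ode}, \eqref{res}, \eqref{init}, \eqref{boot} and $\hat c=O(\epsilon)$, $\hat c_3=0$.

For general data, we truncate $\phi(0)-b\Phi(\sigma_0)$ to finite support. The solutions converge in $l^2$, uniformly on the time interval. For fixed $b$ and $\Omega$, the curves $\sigma$ are uniformly Lipschitz, so a subsequence converges. Their derivatives converge too, because \eqref{deq} expresses $\sigma'$ continuously in terms of $(\sigma,u)$. All the estimates pass to the limit.
\end{proof}

\subsection{Exact AL initial data}
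A matched AL soliton launched from the centre of the trap needs no correction of first order in $\epsilon$. Theorem \ref{TM} then applies to it directly.

\begin{corollary}\label{CA}
Let $\Omega=b^\alpha$ with $\alpha>19/8$. Let $\phi(0)=\Psi(0,a_0,\theta_0)$ with admissible parameters. For small $b$, the estimates \eqref{m2} and \eqref{m3} hold with $\delta=b+\epsilon^2$, up to the time
\[
t=\kappa\min\{b^{-11/4},\,b^{9/4}\Omega^{-2}\}.
\]
For $\alpha<11/4$, this is a negative power of $b$ times $1/\Omega$. For $\alpha=5/2$, it is $\kappa b^{-1/4}/\Omega$.
\end{corollary}
\begin{proof}
Since $U_{01}=0$ at $x=0$, we have $\|u(0)-\Phi(\sigma_0)\|\lesssim b+\epsilon^2=o(b^{3/4})$. Apply Theorem \ref{TM} with $K=1$ and $\gamma=3/8$, and adjust the constants.
\end{proof}

An energy estimate covers every admissible starting point and a wider range of $\Omega$, for a logarithmic number of periods.

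\begin{theorem}\label{TE}
Fix $E_*\in(0,2)$. There are $\nu_0,\kappa,C>0$ with the following property. Let $\nu=b+\Omega b^{-2}\le\nu_0$, and let $\phi(0)=\Psi(X_0,a_0,\theta_0)$ with admissible parameters. Then there are $C^1$ functions $X,a,\theta$ such that, for $0\le t\le\kappa\log(1/\nu)/(\Omega+b^3)$,
\begin{gather*}
\|\phi(t)-\Psi(X(t),a(t),\theta(t))\|_{l^2}\le C\nu\,e^{C(\Omega+b^3)t}\,b^{1/2}\le C\nu^{2/3}b^{1/2},\\
|\dot X-2\sin a|\le Cb\nu,\qquad|\dot a+2\Omega^2X|\le Cb^3\nu,\qquad|E(t)-E_0|\le Cb .
\end{gather*}
\end{theorem}
\begin{proof}
Take $M=1$. Proposition \ref{PD} applies with $\eta\lesssim\nu$. In the coordinates of its proof, $|r|\lesssim\nu$ at $\tau=0$. Hence $w(0)\in\nu\mathcal S$ and $\|w(0)\|_1\lesssim\nu$. We work on an interval on which $\xi\in\mathcal K$ and $\|w\|_1\le\nu^{1/2}$. There $|d|\lesssim\|w\|^2+\nu^2\lesssim\nu$. Define
\[
\mathcal E=\tfrac12\langle\tilde Lw,w\rangle-b\sum_n\Xi(U_n,w_n),\qquad\Xi(U,w)=\re(\bar Uw)|w|^2+\tfrac14|w|^4 .
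\]
Then $\mathcal E\asymp\|w\|_1^2$, and the gradient of $\Xi$ in $w$ is $N(w)$.

Apply \eqref{quad} with $F=\tilde L$, for which $A^*F+FA=0$. By Proposition \ref{PO},
\[
\tfrac12\langle\tilde Lw,w\rangle'=\langle Lw,iN\rangle-\sum d_j\langle w,LT_j\rangle+O\big(\nu\|w\|_1^2+\nu^2\|w\|\big).
\]
We have $L_0T_1^0=L_0T_3^0=0$, $L_0T_2^0=2\cos a\,iT_3^0$ and $L_0T_4^0=\lambda_m\,iT_1^0$. So \eqref{dec} gives $\langle w,LT_j\rangle=O(\nu\|w\|)$.

For the second part of $\mathcal E$, we use \eqref{weq} and the relation $U'=-2b^{-1}\sin a\,D_0U+O(\nu)$ in $l^\infty$. The term $|w|^2w$ is orthogonal to $i(c_1+c_2y)w$, and the other terms of $N$ contain the rapidly decreasing factor $U$. With $p_n=(U_n,w_n)$, we obtain
\[
\Big(b\sum\Xi\Big)'=\langle Lw,iN\rangle-\frac{2\sin a}{b}\sum_n\nabla\Xi(p_n)\cdot\frac{p_{n+1}-p_{n-1}}2+O(\nu\|w\|_1^2).
\]
The last sum equals
\[
\sum_n\Big[\frac{\nabla\Xi(p_n)+\nabla\Xi(p_{n+1})}2\cdot(p_{n+1}-p_n)-\Xi(p_{n+1})+\Xi(p_n)\Big].
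\]
Each bracket is the error of the trapezoidal rule. Since $\Xi$ is affine in $U$, this error is $O\big(b^3(|Dw|^3+|Dw|^2\|w\|_\infty)\big)$. Using $\|Dw\|_\infty\le b^{-1/2}\|Dw\|$, the total contribution to the derivative is $O(b^{1/2}\|w\|_1^3)=O(\nu\|w\|_1^2)$.

The two terms $\langle Lw,iN\rangle$ cancel in $\mathcal E'$. Hence $|\mathcal E'|\lesssim\nu(\mathcal E+\nu^2)$, and so $\|w\|_1\lesssim\nu e^{C\nu\tau}$. For $\tau\le\kappa\nu^{-1}\log(1/\nu)$ and small $\kappa$, this is $O(\nu^{2/3})$. Then \eqref{mod} gives $|m-1|\lesssim\nu$ and $|E-E_0|\lesssim b$. Both working assumptions hold strictly, so they persist on the whole interval. The claims follow from \eqref{ode}, \eqref{res} and $\nu\tau=(\Omega+b^3)t$.
\end{proof}

\subsection{Interpretation of the estimates}
Let $\Omega=b^\alpha$ with $\alpha>2$, and fix $E_0>0$. Taking $\delta=b^K$ with $K$ large, Theorem \ref{TM} covers times longer than any prescribed power of $1/\Omega$. By \eqref{m3}, the pair $(x,a)=(\Omega X,a)$ stays within $O(b)$ of the pendulum orbit, and
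\[
x\dot a-a\dot x=-2\Omega\,\big(x^2+a\sin a+O(b)\big).
\]
The soliton therefore completes a number of oscillations comparable to $\Omega t$, with amplitude of order $1/\Omega$. Its shape changes by order one during each of them: by \eqref{Psi}, its width is proportional to $\cos a$ and its height to $(\cos a)^{-1/2}$.

For $2<\alpha<9/4$, Corollary \ref{CS} and Theorem \ref{TE} describe the same solution. Its relative distance from the fixed AL solution is of order one at $t\sim\Omega^{-2/3}$. Its relative distance from the modulated AL soliton is still small after an unbounded number of periods.

\section{Conclusions}\label{S6}
For general data, the trap contributes to the distance between the DGPE and AL solutions at most cubically in time, and this rate is attained. Beyond the corresponding time, the comparison must be made with a modulated soliton. For suitably corrected data, that comparison holds on every polynomial time scale, along large pendulum orbits.

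Several questions remain open. For exact AL data we obtain a power-law number of periods only in the range of Corollary \ref{CA}, and a logarithmic number for the other exponents $2<\alpha\le3$. The soliton theorems require $\Omega\ll b^2$ and, for exact data, the matching condition $2\mu\cos a_0=1$. They therefore do not cover the particular runs of \cite{FKK}, where $\mu=1$ and $a_0=\pi/4$. We also make no claim for $E_0\ge2$, where the orbit meets the inflection point of the dispersion relation. Finally, it would be interesting to know whether analytic versions of Propositions \ref{PC} and \ref{PN} yield exponentially long times.

\end{document}
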